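\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Cost}{\mathtt{cost}}
\newcommand{\tuple}[1]{\langle #1\rangle}

\title{Determinization of Discounted-Sum Automata by Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In a nondeterministic discounted-sum automaton (NDA), the $i$-th weight of a run counts with the coefficient $\lambda^{-i}$, and a word gets the value of its cheapest run. Boker and Henzinger proved that complete NDAs can be determinized whenever the discount factor $\lambda$ is an integer. Their proof extends the subset construction with ``gaps'', discards the large gaps on the fly, and verifies the procedure by induction.

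We give a shorter proof, in the manner of the Myhill--Nerode theorem. The states of the deterministic automaton are the derivatives of the function computed by the NDA. Correctness is then a telescoping sum, and a single formula bounds the number of states. For an NDA with $n$ states, whose weights span a range of $m$ after clearing denominators, the bound is $(K+1)^n-K^n$, where $K=\lceil m/(\lambda-1)\rceil$. We show that this is the exact worst case. It improves the published bound $m^n$ when $\lambda\geq3$ and $m\geq2$, and corrects it in the other cases, where $m^n$ can fail. We also give a short proof of the converse, that no nonintegral rational factor guarantees determinizability.

The results cover both finite and infinite words.
\end{abstract}

\section{Introduction}

Discounting is the usual way to make near events count more than distant ones. In automata theory it gives rise to discounted-sum automata (NDAs), which assign a number to each word: the weights along a run are added with geometrically decreasing coefficients, and the cheapest run wins. Deterministic automata of this kind (DDAs) are easy to compare with one another, whereas for general NDAs even universality is not known to be decidable \cite{Bok26}. It is therefore useful to know when an NDA has an equivalent DDA.

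Boker and Henzinger \cite{BH11,BH14} answered this in terms of the discount factor $\lambda$. Their main theorem says that every complete NDA with an integral factor is determinizable, and they showed that this fails for every other rational factor.

Their proof of the main theorem designs a procedure and then verifies it. The procedure stores, for each state of the NDA, a \emph{gap}: the rescaled amount by which the best run to that state trails the best run overall. Gaps above a threshold are discarded. Three things must then be checked. One induction shows that only finitely many gap vectors are generated. A second induction, on an auxiliary infinite automaton, shows that the stored gaps and the accumulated value are both right. A third argument shows that a discarded gap could not have affected a gap that is kept later.

We avoid all three steps by defining the DDA from the function that it should compute (Section~\ref{sec:construction}). Its state after a word $u$ is the \emph{derivative}
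\[
  w\;\mapsto\;\lambda^{|u|}\bigl(\A(uw)-\A(u)\bigr),
\]
which describes the future of $\A$ after $u$. This automaton is correct because its weights telescope, so the only task is to count the derivatives (Section~\ref{sec:correctness}). A derivative is a minimum of $n$ bounded functions, each shifted by a nonnegative integer, and a large shift can be capped without changing the minimum. The cap is applied once, in a closed formula, and its effect never has to be followed along a run. The resulting proof uses no induction and no external result.

The count turns out to be exact (Section~\ref{sec:complexity}). It implies the bound $m^n$ of \cite[Theorem~3.1]{BH14} for all parameters for which that bound is true, and it shows that the bound needs a small correction for $\lambda=2$ and for $m\leq1$. In Section~\ref{sec:nonintegral} we prove the converse theorem, so that the whole characterization is contained here. Sections~\ref{sec:complexity} and~\ref{sec:nonintegral} are not needed for the main proof.

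\subsection*{Related work}
The closest work is \cite{BH14}. The two facts behind our count, that gaps are integral and that large gaps do not matter, are taken from there, and so is the use of distinguishing suffixes for lower bounds. Our contribution is to apply these facts to the computed function rather than to a procedure, and to obtain the exact bound.

Taking derivatives as states is classical. It goes back to Nerode \cite{Ner58} and Raney \cite{Ran58}, and it underlies the minimization of subsequential transducers \cite{Cho03} and of deterministic sum automata \cite{Moh97}. Our derivative is the one used for sum automata, rescaled by $\lambda^{|u|}$.

The determinization theorem was extended by Boker and Hefetz \cite{BHe25} to certain automata with several discount factors, and by Almagor and Dafni \cite{AD24} to incomplete automata with finitely many recoverable gaps. Both works keep the gap procedure and its inductive verification. Comparator automata \cite{BCV22} offer another route to deciding inclusion for integral factors, through B\"uchi automata rather than through an equivalent DDA. Real-valued factors are studied in \cite{Bok24}; we have not compared our argument with the proofs in that paper.

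\section{Discounted-Sum Automata}\label{sec:definitions}

We follow the notation of \cite{BH14}. An \emph{NDA}, or \emph{$\lambda$-NDA}, is a tuple $\A=\tuple{\Sigma,Q,q_{in},\delta,\gamma,\lambda}$. Here $\Sigma$ and $Q$ are finite nonempty sets of letters and states, $q_{in}\in Q$ is the initial state, $\delta\subseteq Q\times\Sigma\times Q$ is the set of transitions, $\gamma:\delta\to\Rat$ gives their weights, and the rational $\lambda>1$ is the discount factor. All automata below are \emph{complete}: each state has at least one transition on each letter. If it always has exactly one, the automaton is a \emph{DDA}.

A \emph{run} on a finite or infinite word $w=\sigma_0\sigma_1\cdots$ is a sequence of states $q_0,q_1,\ldots$ with $q_0=q_{in}$ and $(q_i,\sigma_i,q_{i+1})\in\delta$ for all $i<|w|$. Its \emph{value} is $\sum_{i<|w|}\gamma(q_i,\sigma_i,q_{i+1})/\lambda^i$, and $\A(w)$ is the infimum of the values of the runs on $w$. In particular $\A(\varepsilon)=0$ for the empty word $\varepsilon$. We write $\A^q$ for $\A$ started in $q$. For a finite word $u$, we write $\Cost(q,u)$ for the least value of a run on $u$ that ends in $q$, or $\infty$ if there is none. Two automata are \emph{equivalent} over finite (infinite) words if they give the same value to every finite (infinite) word.

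Let $w$ be an infinite word and $w_j$ its prefix of length $j$. A run on $w$ restricts to a run on $w_j$, and by completeness a run on $w_j$ extends to a run on $w$. Either operation changes the value by at most $\max|\gamma|\cdot\sum_{i\geq j}\lambda^{-i}$. Hence $\A(w)=\lim_j\A(w_j)$, and equivalence over finite words implies equivalence over infinite words, even between automata with different factors (cf.\ \cite[Lemma~3.3]{BH14}). We therefore prove the positive result for finite words and the negative results for infinite words.

\section{Determinizability for Integral Discount Factors}\label{sec:integral}

Given an NDA, let $n$ be its number of states, let $d$ be the least common denominator of its weights, and put
\[
  m=d\,(\max\gamma-\min\gamma),\qquad K=\Bigl\lceil\frac{m}{\lambda-1}\Bigr\rceil .
\]

\begin{thm}\label{thm:main}
Let $\A$ be a complete $\lambda$-NDA with an integer $\lambda\geq2$. There is a complete $\lambda$-DDA with at most $(K+1)^n-K^n$ states that is equivalent to $\A$ over finite words and over infinite words.
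\end{thm}

\begin{proof}
We may assume that the weights lie in $\{0,\ldots,m\}$. Indeed, replacing each weight $c$ by $d(c-\min\gamma)$ applies one increasing affine map to the values of all runs on a given word, and the inverse replacement in the resulting DDA undoes that map. Under this assumption, Section~\ref{sec:construction} defines the DDA, Lemma~\ref{lem:count} bounds its size, and Lemma~\ref{lem:correct} proves the equivalence.
\end{proof}

\subsection{The Construction}\label{sec:construction}

The \emph{derivative} of $\A$ by a finite word $u$ is the function $f_u:\Sigma^*\to\Rat$ given by
\[
  f_u(w)=\lambda^{|u|}\bigl(\A(uw)-\A(u)\bigr).
\]
The states of the deterministic automaton $\D$ are the distinct derivatives, and its initial state is $f_\varepsilon$. On a letter $\sigma$,
\[
  \D \text{ moves from } f_u \text{ to } f_{u\sigma}\text{, with weight } f_u(\sigma).
\]
This depends only on the function $f_u$ and not on the word $u$, because $f_{u\sigma}(w)=\lambda\bigl(f_u(\sigma w)-f_u(\sigma)\bigr)$.

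\subsection{Finiteness and Correctness}\label{sec:correctness}

\begin{lem}\label{lem:count}
There are at most $(K+1)^n-K^n$ distinct derivatives.
\end{lem}

\begin{proof}
Fix $u$ and put $x_q=\lambda^{|u|-1}\bigl(\Cost(q,u)-\A(u)\bigr)$ for $q\in Q$. Since $\lambda$ and the weights are integers, $\lambda^{|u|-1}$ times the value of a run on $u$ is an integer. So $x_q\in\Nat\cup\{\infty\}$, and $x_p=0$ for the last state $p$ of a cheapest run on $u$. Cutting each run on $uw$ after $u$ gives $\A(uw)=\min_q\bigl(\Cost(q,u)+\lambda^{-|u|}\A^q(w)\bigr)$, that is,
\begin{equation}\label{eq:split}
  f_u(w)=\min_{q\in Q}\bigl(\lambda x_q+\A^q(w)\bigr).
\end{equation}
By completeness, $0\leq\A^q(w)\leq m\lambda/(\lambda-1)\leq\lambda K$ for all $q$ and $w$. Thus the term of $p$ in \eqref{eq:split} is at most $\lambda K$. A term with $x_q>K$ is at least $\lambda K$, and it remains so when $x_q$ is lowered to $K$. Hence \eqref{eq:split} stays true with every $x_q$ replaced by $\min(x_q,K)$. The function $f_u$ is therefore determined by a vector in $\{0,\ldots,K\}^Q$ that has a zero entry, and there are $(K+1)^n-K^n$ such vectors.
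\end{proof}

\begin{lem}\label{lem:correct}
$\D(w)=\A(w)$ for every finite or infinite word $w$.
\end{lem}

\begin{proof}
Let $w$ be finite. If $u\sigma$ is a prefix of $w$, then the transition of $\D$ that reads this $\sigma$ contributes $f_u(\sigma)/\lambda^{|u|}=\A(u\sigma)-\A(u)$ to $\D(w)$. These contributions add up to $\A(w)-\A(\varepsilon)=\A(w)$. Infinite words follow by taking limits, as in Section~\ref{sec:definitions}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rem}
The proof also yields an algorithm. Suppose that the vector $x$ represents $f_u$ through \eqref{eq:split}. Put $y_q=\min\{\lambda x_p+\gamma(p,\sigma,q)\mid(p,\sigma,q)\in\delta\}$ and $c=\min_q y_q$. Splitting off the first transition gives $f_u(\sigma w)=\min_q\bigl(y_q+\A^q(w)/\lambda\bigr)$. So the weight $f_u(\sigma)$ is $c$, and $f_{u\sigma}$ is represented by $(y_q-c)_q$, hence also by $(\min(y_q-c,K))_q$. One starts from the vector with $0$ at $q_{in}$ and $K$ elsewhere. Up to scaling and the treatment of large entries, this is the procedure of \cite{BH14}.
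\end{rem}

\subsection{State Complexity}\label{sec:complexity}

For $n=1$ or $m=0$, the bound of Theorem~\ref{thm:main} is a single state. It is attained in all other cases too. As in the lower bound of \cite[Theorem~3.8]{BH14}, we use an alphabet whose letters set the gaps directly.

\begin{thm}\label{thm:lower}
For all integers $\lambda\geq2$, $m\geq1$ and $n\geq2$, there is a complete $\lambda$-NDA with $n$ states and integer weights, the least being $0$ and the greatest $m$, such that every equivalent DDA, with any discount factor, has at least $(K+1)^n-K^n$ states.
\end{thm}

\begin{proof}
Let $|Q|=n$, with an arbitrary initial state, and let $X$ be the set of vectors in $\{0,\ldots,K\}^Q$ that have a zero entry. Note that $K\leq m$. The automaton $\A$ has two kinds of letters.
\begin{itemize}
\item For $x\in X$, the letter $a_x$ leads from every state to every state $q$, with weight $x_q$.
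\item For $q\in Q$, the letter $b_q$ leaves every state in place, with weight $0$ at $q$ and $m$ elsewhere.
\end{itemize}
Write $a_0$ for the letter of the zero vector, and let $\kappa=m/(\lambda-1)$. Since $x$ has a zero entry,
\[
  \A(a_xa_0^\omega)=0,\qquad
  \A(a_xb_q^\omega)=\min\bigl(x_q,\ \kappa+\min_{p\neq q}x_p\bigr)=\min(x_q,\kappa).
\]
Suppose that $a_x$ and $a_y$ lead an equivalent DDA to the same state. Then $\A(a_xw)-\A(a_yw)$ does not depend on $w$, and $w=a_0^\omega$ shows that it is $0$. So $\min(x_q,\kappa)=\min(y_q,\kappa)$ for all $q$. As $K-1<\kappa$, the map $t\mapsto\min(t,\kappa)$ is injective on $\{0,\ldots,K\}$, and thus $x=y$. The DDA therefore has at least $|X|$ states.
\end{proof}

\paragraph{Comparison with the bound $m^n$.}
Theorem~3.1 of \cite{BH14} is stated with $m^n$ states. Since our bound is the exact worst case, Theorem~\ref{thm:main} gives $m^n$ for every triple $(\lambda,m,n)$ for which that bound holds. In detail:
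\begin{itemize}
\item If $\lambda\geq3$ and $m\geq2$, then $K+1\leq\lceil m/2\rceil+1\leq m$, so our bound is smaller than $m^n$.
\item If $\lambda=2$ or $m\leq1$, then $K=m$ and the worst case is $(m+1)^n-m^n$. This exceeds $m^n$ whenever $n>m$: that is clear for $m=0$, and otherwise $(1+1/m)^n\geq1+n/m>2$.
\end{itemize}
For example, $\lambda=m=n=2$ can require five states. The discrepancy is only one of counting: in the second case, the set of gap values in \cite[Lemma~3.2]{BH14} has $m+1$ elements once $\infty$ is included.

\section{Nondeterminizability for Nonintegral Discount Factors}\label{sec:nonintegral}

We now prove the converse, which is \cite[Theorem~4.1]{BH14}. The automaton is essentially the one used there and in \cite{CDH10}, and the input is the greedy expansion of $1$ in base $\lambda$ \cite{Ren57}. We track one denominator to see that the remainders of the expansion never repeat, and we tell states apart by a ratio, in which the discount factor of the DDA cancels.

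\begin{thm}\label{thm:converse}
For every rational $\lambda>1$ that is not an integer, there is a complete $\lambda$-NDA with three states that has no equivalent DDA, with any discount factor.
\end{thm}

\begin{proof}
Write $\lambda=h/k$ in lowest terms, so $k\geq2$, and let $L=\lceil\lambda\rceil$. The letters are the integers $-L,\ldots,0,1$, and $S(\sigma_0\sigma_1\cdots)=\sum_i\sigma_i/\lambda^i$. On its first letter, $\A$ moves to one of two states, where it stays forever. Transitions into the first state weigh $0$, and transitions into the second weigh the letter that is read. Thus $\A(w)=\min(0,S(w))$.

Let $t_0=1$ and $t_{i+1}=\lambda t_i-\lfloor\lambda t_i\rfloor$, so that $0\leq t_i\leq1$. If $t_i=a/k^i$ with $a$ coprime to $k$, then $t_{i+1}=(ha-\lfloor\lambda t_i\rfloor k^{i+1})/k^{i+1}$, and this numerator is again coprime to $k$. So $t_i$ has reduced denominator $k^i$, and the $t_i$ are pairwise distinct.

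Let $u_0$ be the one-letter word $1$, and obtain $u_{i+1}$ from $u_i$ by appending the letter $-\lfloor\lambda t_i\rfloor$. Then $|u_i|=i+1$ and $S(u_i)=t_i/\lambda^i$, so
\[
  \lambda^{i+1}\A(u_iw)=\min\bigl(0,\ \lambda t_i+S(w)\bigr).
\]
For $j=0,1,2$, let $z_j$ consist of $j$ copies of the letter $-L$ followed by $0^\omega$. As $0\leq\lambda t_i<L$, the right-hand side takes the values $0$, $\lambda t_i-L$ and $\lambda t_i-L-L/\lambda$ at $z_0$, $z_1$ and $z_2$. Hence
\begin{equation}\label{eq:ratio}
  \frac{\A(u_iz_0)-\A(u_iz_1)}{\A(u_iz_1)-\A(u_iz_2)}=\frac{L-\lambda t_i}{L/\lambda},
\end{equation}
which is different for each $i$. On the other hand, a DDA $\D$ with factor $\mu$ that reaches a state $s$ on $u_i$ satisfies $\D(u_iw)=\D(u_i)+\mu^{-(i+1)}\D^s(w)$. If $\D$ is equivalent to $\A$, then the left-hand side of \eqref{eq:ratio} is determined by $s$ alone. So $\D$ would need infinitely many states.
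\end{proof}

\section{Conclusion}

The derivatives of a discounted-sum automaton always form a deterministic automaton with the right values, and determinizing it amounts to showing that they are finitely many. For an integral factor this can be read off the single formula \eqref{eq:split}, which also gives the exact worst-case size. Our lower bound uses a large alphabet, so the question in \cite{BH14} about the blow-up over alphabets of size linear in $m$ and $n$ is not settled here.

\end{document}
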